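\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\pa}{par}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Bifurcation curves of subharmonic solutions:\\ finiteness of the order of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subharmonic solutions of an analytic, periodically forced and weakly damped system with one degree of freedom exist between two bifurcation curves. Gentile, Bartuccelli and Deane proved that the damping threshold is of order $\eps^m$, where $\eps$ is the size of the forcing and $m$ is either a positive integer or infinite. In the second case the curves coincide. We exclude that case, for every rational frequency, for oscillators with a periodically modulated odd power nonlinearity, for the rotations of a periodic potential whose separatrix area varies in time, and for the rotations of a pendulum under a periodic torque. In particular we prove the scaling law conjectured by Bartuccelli, Berretti, Deane, Gentile and Gourley for the driven quartic oscillator. An explicit example shows that the case $m=\infty$ cannot be excluded for all time-dependent forces. The proofs continue a persistent resonant torus to large values of the parameter, where it cannot exist.
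\end{abstract}

\section{Introduction}\label{sec:1}

When an integrable system with one degree of freedom is driven periodically, a resonant torus usually breaks up and leaves finitely many periodic orbits, the subharmonic solutions. With friction there are two parameters, the size $\eps$ of the forcing and the damping coefficient $\g$. The solutions of a given frequency $p/q$ then exist in a region of the $(\eps,\g)$ plane bounded by two curves through the origin. Hale and T\'aboas \cite{HT} and Chow and Hale \cite{CH} constructed these bifurcation curves under a first order non-degeneracy condition. For the usual forcing terms, such as $\cos t$, that condition misses most resonances.

Gentile, Bartuccelli and Deane \cite{GBD} removed the condition in the analytic setting. For an anisochronous mechanical system they found a damping threshold of order $\eps^m$, with $m=m(p/q)$ a positive integer or $\infty$. If $m=\infty$ the region collapses to the axis $\g=0$. They argue that this is exceptional, but they do not exclude it, and the same possibility remains in the Melnikov theory to all orders of Corsi and Gentile \cite{CG}. Thus the statement that every resonance survives some friction is conditional on $m<\infty$.

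The issue is already present for the driven quartic oscillator
\begin{equation}\label{eq:quartic}
\ddot x+(1+\eps\cos t)\,x^3+\g\dot x=0 .
\end{equation}
It was conjectured in \cite{BBDGG} that the threshold of every resonance of \eqref{eq:quartic} has an integer order in $\eps$, and this law is used in \cite{BDG} to classify the attractors. To our knowledge, $m<\infty$ has been established only for resonances which appear at low order in $\eps$, by computing the first non-zero coefficient. The same is true of the spin-orbit model \cite{BC}.

In this paper we prove that $m<\infty$ for all $p/q$ in three classes of systems. The first contains \eqref{eq:quartic}, with $\cos t$ replaced by any non-constant analytic periodic function. The second contains the rotations of the pendulum with vibrating support and of the spin-orbit model. The third contains the rotations of the pendulum driven by any analytic periodic torque of zero mean. One would like the same conclusion for every force which depends on time. We show that this is false, even for oscillations in a potential well.

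We compute no coefficient of the perturbation series. If $m=\infty$, the whole torus persists in the undamped system for small $\eps$. We use analyticity to continue it far from $\eps=0$, and there we reach a contradiction.

The closest earlier results are those of Arnaud, Massetti and Sorrentino \cite{AMS} and of Fierobe and Sorrentino \cite{FS}. They prove that in an analytic family of twist maps an invariant graph of periodic points exists either for all values of the parameter or for isolated ones. In \cite{AMS} the first case is also excluded for perturbations by a kick. The idea of continuing to large parameters comes from these papers, and our Lemma \ref{lem:cont} is their alternative for flows. For flows both cases occur, so new obstructions are needed. For oscillations the alternative itself is not available, because the orbits do not minimise the action and solutions blow up along the continuation. There we replace it by a count modulo 2.

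\section{Main results}\label{sec:2}

Consider the system
\begin{equation}\label{eq:aa}
\dot\alpha=\om(A)+\eps F(\alpha,A,C,t),\qquad \dot A=\eps G(\alpha,A,C,t),
\end{equation}
where $\alpha\in\TT=\RR/2\pi\ZZ$, $A$ ranges over an open interval, and $\eps,C$ are real parameters. All functions are real analytic, and $2\pi$-periodic in $\alpha$ and $t$. Fix $A_0$ with $\om(A_0)=\om_0=p/q$, in lowest terms, and put $T=2\pi q$ and $\g=\eps C$. A \emph{subharmonic solution} is one whose lift satisfies $\alpha(t+T)=\alpha(t)+2\pi p$ and $A(t+T)=A(t)$. The subharmonic Melnikov function is
\[
M(\theta,C)=\frac1T\int_0^T G(\theta+\om_0t,A_0,C,t)\,\dd t .
\]
We make the two assumptions of \cite{GBD}, written in terms of the initial angle $\theta$.

\begin{hypothesis}\label{hyp:1}
The derivative $\om'(A_0)$ is not zero.
\end{hypothesis}

\begin{hypothesis}\label{hyp:2}
There is an analytic function $C_0:\TT\to\RR$ on whose graph $M=0$ and $\partial_CM\ne0$.
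\end{hypothesis}

\begin{theorem}\label{thm:1}
Assume Hypotheses \ref{hyp:1} and \ref{hyp:2}. For every sufficiently small $\delta>0$ there are $\eps_0>0$ and an analytic function $C(\eps,\theta)=\sum_{k\ge0}\eps^kC_k(\theta)$ with the following property. For $0<|\eps|<\eps_0$, the system \eqref{eq:aa} has a subharmonic solution with
\begin{equation}\label{eq:close}
\alpha(0)=\theta,\qquad \sup_t|A(t)-A_0|<\delta,\qquad |C-C_0(\theta)|<\delta
\end{equation}
if and only if $C=C(\eps,\theta)$. This solution is unique and is analytic in $(\eps,\theta)$. Hence such solutions exist exactly when $\g$ lies in the closed interval with endpoints
\[
\g_1(\eps)=\eps\max_\theta C(\eps,\theta),\qquad \g_2(\eps)=\eps\min_\theta C(\eps,\theta).
\]
The functions $\g_1,\g_2$ are of class $C^1$, and on each side of $\eps=0$ they are convergent series in a fractional power of $|\eps|$.
\end{theorem}

Existence, with continuous curves, is Theorem 1 of \cite{GBD}. The rest is a simple complement. We define the \emph{exponent} of the torus as
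\[
m=1+\inf\{k\ge0:\ C_k\text{ is not constant}\}\in\{1,2,\dots,\infty\}.
\]
It is the order of vanishing of $\g_1-\g_2$ at the origin.

From now on we study the mechanical system
\begin{equation}\label{eq:mech}
\ddot x+g(x)+\g\dot x=\eps f(x,t),
\end{equation}
with $g,f$ analytic and $f$ $2\pi$-periodic in $t$. We write $g=U'$ and $f=-\partial_xV$, with $V$ periodic in $t$, and we take $p>0$. The torus is either an \emph{oscillation}, that is a closed unperturbed orbit in the plane, or a \emph{rotation} with $\dot x>0$. For rotations we assume that $g$ and $f$ are $2\pi$-periodic in $x$, with zero averages on $\TT$ and $\TT^2$ respectively. In action-angle variables \eqref{eq:mech} has the form \eqref{eq:aa}.

\begin{theorem}\label{thm:2}
Consider a resonant torus of \eqref{eq:mech} which satisfies Hypothesis \ref{hyp:1}. Then Hypothesis \ref{hyp:2} holds, and the last condition in \eqref{eq:close} can be omitted.
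\begin{enumerate}
\item If $m=\infty$ then $C(\eps,\theta)\equiv0$. The whole torus persists for $\g=0$, and there is no subharmonic solution near it for $\g\ne0$.
\item If $m<\infty$ there are $c_1,c_2>0$ such that, as $\eps\to0^+$,
\[
\g_1(\eps)=c_1\eps^m+O(\eps^{m+1}),\qquad \g_2(\eps)=-c_2\eps^m+O(\eps^{m+1}).
\]
For all but finitely many $\g\in(0,\g_1(\eps))$, one of the subharmonic solutions is asymptotically stable.
\end{enumerate}
\end{theorem}

Apart from non-existence and stability, this is the content of Section 5 of \cite{GBD}. Our main results are the next three theorems, which decide between the two cases.

\begin{theorem}\label{thm:3}
Let $n\ge3$ be odd, let $\ka,\beta\in\RR$, and let $a(t)$ be analytic, $2\pi$-periodic and not constant. Consider
\begin{equation}\label{eq:duff}
\ddot x+\ka x+(\beta+\eps a(t))\,x^n+\g\dot x=0 .
\end{equation}
For every $\om_0=p/q>0$ with $\beta(\om_0^2-\ka)>0$ there is exactly one unperturbed orbit of frequency $\om_0$ around the origin. It satisfies Hypothesis \ref{hyp:1}, and its exponent $m$ is finite. Moreover, for small $\eps\ne0$ and any real $\g$, equation \eqref{eq:duff} has a $T$-periodic solution with exactly $2p$ zeros in $[0,T)$ if and only if $\g$ lies between $\g_1(\eps)$ and $\g_2(\eps)$.
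\end{theorem}

The inequality $\beta(\om_0^2-\ka)>0$ only says that an unperturbed orbit of frequency $\om_0$ around the origin exists. For \eqref{eq:quartic} it always holds. So every resonance of \eqref{eq:quartic} has a threshold $c_1\eps^m+O(\eps^{m+1})$, with $c_1>0$ and $m$ an integer, above which it is absent from the whole phase space. This is the conjecture of \cite{BBDGG}.

For rotations the period $\int_0^{2\pi}(2(E-U))^{-1/2}\dd x$ has negative derivative in the energy $E$. Each $p/q>0$ is therefore the frequency of exactly one torus, and Hypothesis \ref{hyp:1} holds. When $V$ is $2\pi$-periodic in $x$ we put
\[
J_\pm(t)=\int_0^{2\pi}\sqrt{2\Big(\max_{x'}(\pm V(x',t))\mp V(x,t)\Big)}\,\dd x .
\]
These are the areas under the separatrices of the frozen potentials $\pm V(\cdot,t)$.

\begin{theorem}\label{thm:4}
Assume that $V$ is $2\pi$-periodic in $x$ and that $J_+$ or $J_-$ is not constant. Then $m<\infty$ for the rotations of every frequency $p/q$. In particular, if $V=a(t)V_0(x)$ with $V_0$ periodic and not constant, then $m<\infty$ if and only if $a$ is not constant.
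\end{theorem}

\begin{theorem}\label{thm:5}
Assume that $g$ is a non-zero trigonometric polynomial and that $f=f(t)$ is not identically zero, both with zero mean. Then $m<\infty$ for the rotations of every frequency $p/q$.
\end{theorem}

Some assumption on the force is necessary. For rotations this is shown by $\ddot x=\eps\sin(x-t)$, which is autonomous in a moving frame. For oscillations we have the following example.

\begin{theorem}\label{thm:6}
Let $v$ be a non-constant positive solution of $\ddot v+4v=2v^{-2}$, which is periodic, and consider on $x>0$ the equation
\begin{equation}\label{eq:ex}
\ddot x+x-x^{-5}+\g\dot x=\eps\big(v(t)^{-2}x+v(t)\,x^{-5}\big).
\end{equation}
Rescale time so that $v$ has period $2\pi$. Then Hypothesis \ref{hyp:1} holds for a dense set of resonant tori, and $m=\infty$ whenever it holds.
\end{theorem}

Section \ref{sec:3} contains the proofs of Theorems \ref{thm:1} and \ref{thm:2}. Theorems \ref{thm:3}, \ref{thm:4}, \ref{thm:5} and \ref{thm:6} are proved in Sections \ref{sec:4}, \ref{sec:5}, \ref{sec:6} and \ref{sec:7}, in that order. Section \ref{sec:8} discusses the spin-orbit model and what remains open. The letter $c$ denotes positive constants, and $\|\cdot\|$ is the supremum norm.

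We use two facts about bounded sets and functions which are definable from analytic functions on compact domains \cite{BM,DM}. Such a function of one variable has convergent one-sided Puiseux expansions. Such a plane set with finite vertical fibres is, apart from finitely many fibres, a finite union of disjoint graphs of monotone $C^1$ functions.

\section{Construction of the bifurcation curves}\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The time $T$ map of \eqref{eq:aa} can be written as
\[
\Pi(\theta,A)=(\theta+2\pi p+\Omega,\ A+\eps\Gamma),
\]
where $\Omega$ and $\Gamma$ are analytic in $(\theta,A,C,\eps)$. At $\eps=0$ one has $\Omega=T(\om(A)-\om_0)$, and $\Gamma=TM(\theta,C)$ if also $A=A_0$. For $\eps\ne0$ the subharmonic solutions correspond to $\Omega=\Gamma=0$. At $\eps=0$, $A=A_0$, $C=C_0(\theta)$ these equations hold, and
\[
\Delta:=\Omega_A\Gamma_C-\Omega_C\Gamma_A=T^2\om'(A_0)\,\partial_CM\ne0 .
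\]
The implicit function theorem and the compactness of $\TT$ give a locally unique analytic solution $A(\eps,\theta)$, $C(\eps,\theta)$.

The function $\mu(\eps)=\max_\theta C(\eps,\theta)$ is Lipschitz and definable. So it has one-sided Puiseux expansions and a bounded derivative for small $\eps\neq0$. Hence $\g_1'=\mu+\eps\mu'\to\mu(0)$ as $\eps\to0$, and $\g_1$ is $C^1$. The same holds for $\g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $x_0(t;\theta)$ be the unperturbed solution with initial angle $\theta$. Since $G=\dot x(f-C\dot x)/\om(A)$, Hypothesis \ref{hyp:2} holds with $C_0=\int_0^Tf\dot x_0\,\dd t\big/\int_0^T\dot x_0^2\,\dd t$. Every subharmonic solution satisfies
\begin{equation}\label{eq:energy}
\g\int_0^T\dot x^2\,\dd t=\eps\int_0^Tf\dot x\,\dd t .
\end{equation}
Suppose it stays within $\delta$ of the torus. Then the integral on the left is bounded below, so $C$ is bounded. The solution is therefore $O(\delta+|\eps|)$-close to $x_0(\cdot\,;\theta)$, and \eqref{eq:energy} gives $C=C_0(\theta)+O(\delta+|\eps|)$. After decreasing $\delta$ and $\eps_0$, it is the solution of Theorem \ref{thm:1}.

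Define the action
\[
S_\eps(x)=\int_0^TL\,\dd t,\qquad L=\tfrac12\dot x^2-U(x)-\eps V(x,t).
\]
For rotations $S_\eps(x+2\pi)=S_\eps(x)$, because the averages of $g$ and $f$ vanish. Let $x(t;\theta)$ be the solution of Theorem \ref{thm:1}. As $\partial_\theta x$ is $T$-periodic, an integration by parts gives
\[
\frac{\dd}{\dd\theta}S_\eps(x(\cdot\,;\theta))=\eps\,C(\eps,\theta)D(\eps,\theta),\qquad D=\int_0^T\dot x\,\partial_\theta x\,\dd t .
\]
Thus $\int_\TT CD\,\dd\theta=0$. Now $D(0,\theta)=\om_0^{-1}\int_0^T\dot x_0^2\,\dd t$ is a positive constant. So the first $C_k$ which is not identically zero, if there is one, has zero mean and takes both signs. This proves the first item and the expansions in the second.

Differentiating $\Omega=\Gamma=0$ along the solution with respect to $\theta$, we find
\[
\det(\mathrm{D}\Pi-1)=\eps(\Omega_\theta\Gamma_A-\Omega_A\Gamma_\theta)=\eps\,\Delta\,\partial_\theta C .
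\]
Let $\g\in(0,\g_1(\eps))$ be such that $\g/\eps$ is not one of the finitely many critical values of $C(\eps,\cdot)$. Then $\g/\eps$ is attained with both signs of $\partial_\theta C$. So at some fixed point the characteristic polynomial of $\mathrm{D}\Pi$ is positive at $1$. Its value at $-1$ is close to $4$, and its value at $0$ is $e^{-\g T}<1$. Hence both its roots lie in the open unit disc.
\end{proof}

\section{Finiteness of the exponent for driven oscillators}\label{sec:4}

In this section we prove Theorem \ref{thm:3}. A \emph{$p{:}q$ solution} is a $T$-periodic solution with exactly $2p$ zeros in $[0,T)$. These zeros are simple.

An unperturbed closed orbit which meets $x=0$ is symmetric. If its amplitude is $X$, its period is
\[
4\int_0^1\Big(\ka(1-u^2)+\frac{2\beta}{n+1}X^{n-1}(1-u^{n+1})\Big)^{-1/2}\dd u .
\]
The admissible amplitudes form an interval, on which this function has non-zero derivative. At the ends of the interval the frequency tends to $\sqrt\ka$ (at a centre at the origin), to $0$ (at a separatrix) or to $\infty$ (at infinity). So the frequencies which occur are the $\om>0$ with $\beta(\om^2-\ka)>0$. Each occurs once and satisfies Hypothesis \ref{hyp:1}.

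The plan is to deform the coefficient $\beta$ into $-\beta$, for which there is no $p{:}q$ solution, and to count solutions modulo 2 along the way. The count rests on an elementary form of the principle that real analytic sets are cycles modulo 2 \cite{Su}.

\begin{lemma}\label{lem:par}
Let $B$ be a connected real analytic manifold and let $K\subset\RR\times B$. Assume that the projection $K\to B$ is proper, and that near each of its points $K$ is the zero set of an analytic function. Then the fibres are finite, and over an open dense subset of $B$ their cardinality has a fixed parity $\pa(K)\in\{0,1\}$. If $\pa(K)=1$ the projection is onto.
\end{lemma}

\begin{proof}
The accumulation points of a fibre form a compact subset of $\RR$. By analyticity this set is open, so it is empty.

Let $r_1,\dots,r_l$ be the fibre over $b\in B$. Near $(r_j,b)$ the set $K$ is the zero set of a real Weierstrass polynomial $P_j$ in the variable $r$. We remove the repeated factors of $P_j$, so that its discriminant is not identically zero. By properness, the fibres near $b$ consist of the real roots of the $P_j$. Where no discriminant vanishes, their number is congruent to $\sum_j\deg P_j$ modulo 2.

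So the parity is constant on an open dense subset of a neighbourhood of each point. These constants agree on overlaps, and $B$ is connected. The last claim holds because the image of a proper map is closed.
\end{proof}

Next we need a priori bounds. The following lemma uses the standard rescaling argument for superlinear equations, as in \cite{PQS}. For background on coefficients which change sign see \cite{PZ}.

\begin{lemma}\label{lem:loc}
Let $x_k$ be solutions of
\begin{equation}\label{eq:seq}
\ddot x+\g_k\dot x+\ka x+b_k(t)x^n=0
\end{equation}
on a compact interval $I$, with a bounded number of zeros. Assume that $\g_k\to0$ and that $b_k\to b$ uniformly, where $b$ is continuous and has no zero in $I$. Then $x_k$ and $\dot x_k$ are bounded, uniformly in $k$, on compact subsets of the interior of $I$.
\end{lemma}

\begin{proof}
Put $\rho_k=|x_k|^{(n-1)/2}+|\dot x_k|^{(n-1)/(n+1)}$ and $d(t)=\mathrm{dist}(t,\partial I)$. Suppose that along a subsequence $\max_Id\rho_k\to\infty$, with the maximum attained at $t_k\to t_*$. Let $\mu_k=1/\rho_k(t_k)$ and
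\[
u_k(s)=\mu_k^{2/(n-1)}x_k(t_k+\mu_ks).
\]
The quantity $|u_k|^{(n-1)/2}+|u_k'|^{(n-1)/(n+1)}$ equals $1$ at $s=0$. It is at most $2$ for $|s|\le d(t_k)/(2\mu_k)$, and $d(t_k)/\mu_k\to\infty$. So a subsequence converges in $C^1_{\rm loc}(\RR)$ to a bounded non-zero solution of $u''+b(t_*)u^n=0$.

If $b(t_*)<0$, then $u^2$ is convex and bounded, hence constant, and so $u=0$. If $b(t_*)>0$, then $u$ has infinitely many simple zeros, against the bound on the zeros of $x_k$. Both cases are impossible.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $x_k$ be a bounded sequence of $p{:}q$ solutions of \eqref{eq:seq}, with $\g_k\to0$ and $b_k\to b$ uniformly. Then a subsequence converges in $C^1$ to a $p{:}q$ solution of the limit equation.
\end{lemma}

\begin{proof}
The functions $x_k/\|x_k\|$ solve linear equations with bounded coefficients. So along a subsequence they converge in $C^1$ to a non-zero solution $u$ of a linear equation. The zeros of $u$ are simple, so there are $2p$ of them in a period. If $\|x_k\|\to0$, the linear equation is $\ddot u+\ka u=0$, which forces $\ka=\om_0^2$. This is excluded, and the claim follows.
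\end{proof}

These two lemmas give the last assertion of Theorem \ref{thm:3}.

\begin{lemma}\label{lem:all}
For small $\eps\ne0$ and any $\g$, the $p{:}q$ solutions of \eqref{eq:duff} are exactly the solutions given by Theorem \ref{thm:1}.
\end{lemma}

\begin{proof}
The solutions of Theorem \ref{thm:1} are $C^1$-close to unperturbed ones, so they have $2p$ zeros. Conversely, let $x$ be a $p{:}q$ solution. Multiplying \eqref{eq:duff} by $\dot x$ and by $x$, and integrating over a period, we get
\[
\g\int\dot x^2=\frac{\eps}{n+1}\int\dot a\,x^{n+1},\qquad \int(\beta+\eps a)x^{n+1}=\int\dot x^2-\ka\int x^2 .
\]
Since $x$ has a zero, $\int x^2\le T^2\int\dot x^2$. For small $\eps$ the second identity then gives $\int x^{n+1}\le c\int\dot x^2$, and the first gives $|\g|\le c|\eps|$. By Lemmas \ref{lem:loc} and \ref{lem:comp}, as $\eps\to0$ all $p{:}q$ solutions approach unperturbed ones in $C^1$. These lie on the torus, so Theorem \ref{thm:2} applies.
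\end{proof}

For $\la\in\RR$ let $\XX_\la$ be the set of $p{:}q$ solutions of
\begin{equation}\label{eq:lam}
\ddot x+\ka x+b_\la(t)x^n=0,\qquad b_\la(t)=\beta\cos\la+a(t)\sin\la ,
\end{equation}
with the $C^1$ topology. For $|\la|<\pi/2$, multiplying $x$ by $(\cos\la)^{1/(n-1)}$ turns \eqref{eq:lam} into \eqref{eq:duff} with $\eps=\tan\la$ and $\g=0$.

Since $a$ is not constant, no $b_\la$ vanishes identically. So each $b_\la$ has finitely many zeros in a period. We call a zero \emph{critical} if $b_\la<0$ on both sides of it.

If $b_\la\le0$ on an interval $I$ with $|\ka|\,|I|^2\le4$, every solution on $I$ satisfies
\begin{equation}\label{eq:mp}
\max_I|x|\le2\max_{\partial I}|x| .
\end{equation}
Indeed $|x|''\ge-|\ka|\max_I|x|$ in the sense of distributions, so that $\max_I|x|\le\max_{\partial I}|x|+\frac18|\ka|\,|I|^2\max_I|x|$.

\begin{lemma}\label{lem:crit}
Let $\la_k\to\la$ and $x_k\in\XX_{\la_k}$. Then the $x_k$ are uniformly bounded on every compact set which contains no critical zero of $b_\la$. Moreover each $\XX_\la$ is compact.
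\end{lemma}

\begin{proof}
Away from the zeros of $b_\la$ we apply Lemma \ref{lem:loc}. Let $t_*$ be a zero which is not critical. Reversing time if necessary, we have $b_\la>0$ on some interval $(t_*-\eta,t_*)$. There, every subsequence has a further subsequence which converges in $C^1_{\rm loc}$ to a solution $x$. Either $x=0$ or $x$ has finitely many zeros.

Changing sign if necessary, $x\ge0$ just before $t_*$, and so $\ddot x\le|\ka|x$. By Gronwall's inequality $x$ is bounded as $t\uparrow t_*$, and by the equation so is $\dot x$. Thus $x$ extends beyond $t_*$. By continuous dependence the $x_k$ are bounded near $t_*$.

If $\la_k=\la$ for all $k$, then \eqref{eq:mp} gives a bound near the critical zeros too. Compactness follows from Lemma \ref{lem:comp}.
\end{proof}

When $\la$ varies, solutions may blow up at a critical zero. We now show that this cannot happen to the families which matter for the count. Call a connected subset of $\XX_\la$ \emph{full} if for every $s\in\RR$ it contains a solution which vanishes at $s$.

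\begin{lemma}\label{lem:full}
If $\la_k\to\la$ and the sets $\mathcal C_k\subset\XX_{\la_k}$ are full, then their elements are uniformly bounded.
\end{lemma}

\begin{proof}
Each $\mathcal C_k$ is bounded, so we may take $k$ large. By Lemma \ref{lem:crit} it is enough to find a bound near a critical zero $t_*$ of $b_\la$. Choose $I=[t_*-\eta,t_*+\eta]$ so small that $b_\la<0$ on $I\setminus\{t_*\}$ and $|\ka|\,|I|^2\le4$. On $\partial I$ all elements of all $\mathcal C_k$ are bounded by some $R_0$.

There are $s_k<t_*$, with $s_k\to t_*$, such that $b_{\la_k}\le0$ on $[t_*-\eta,s_k]$. Take $x_k\in\mathcal C_k$ with $x_k(s_k)=0$. By \eqref{eq:mp}, $|x_k|\le2R_0$ on $[t_*-\eta,s_k]$, and by the equation $\dot x_k$ is bounded there. The local existence theorem then bounds $x_k$ on a fixed neighbourhood of $t_*$. Together with Lemma \ref{lem:crit}, this gives $\max_I|x_k|\le R_1$ for some $R_1$.

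Fix $R>\max\{R_1,2R_0\}$. Suppose that infinitely many $\mathcal C_k$ contain a solution with $\max_I|x|>R$. By connectedness they contain one with $\max_I|x|=R$. A subsequence of these converges on $I$ to a solution for the parameter $\la$, with maximum $R$ and boundary values at most $R_0$. This contradicts \eqref{eq:mp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
It remains to show that $m<\infty$. Let $K$ be the set of triples $(r,s,\la)$, with $r>0$ and $s\in\RR/T\ZZ$, such that the solution of \eqref{eq:lam} with $x(s)=0$, $\dot x(s)=r$ belongs to $\XX_\la$. The number of zeros is locally constant among non-zero periodic solutions. So near each of its points $K$ is the zero set of the analytic function
\[
x(s+T)^2+(\dot x(s+T)-r)^2 .
\]
Each slice $K_\la$ is compact by Lemma \ref{lem:crit}. Hence Lemma \ref{lem:par}, with $B=\RR/T\ZZ$, defines $\pa(K_\la)$.

We claim that $\pa(K_\la)$ is constant on an open dense subset of $\RR$. Analytic sets are locally connected, so $K_\la$ has finitely many components, and $\pa(K_\la)$ is the sum of their parities modulo 2. An odd component projects onto $\RR/T\ZZ$, so the corresponding solutions form a full set.

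Fix $\la_*$. By Lemmas \ref{lem:crit} and \ref{lem:full} there are $R>0$ and an open interval $\Lambda\ni\la_*$ such that $\|x\|<R$ on $\XX_{\la_*}$, and also on all odd components for $\la\in\Lambda$. By Lemma \ref{lem:comp} we can shrink $\Lambda$ so that no element of $\XX_\la$, $\la\in\Lambda$, has $\|x\|=R$.

Let $K'$ be the part of $K$ where $\la\in\Lambda$ and $\|x\|<R$. It is open in $K$. By Lemma \ref{lem:comp} it is proper over $(\RR/T\ZZ)\times\Lambda$, so it has a parity. For $\la$ in an open dense subset of $\Lambda$, the slice $K'_\la$ has that same parity. This slice is a union of components of $K_\la$ and contains all the odd ones. Therefore $\pa(K_\la)=\pa(K')$ for these $\la$. Since $\RR$ is connected, the claim follows.

The set $\XX_\pi$ is empty, because $b_\pi=-\beta$ and $-\beta(\om_0^2-\ka)<0$. By Lemmas \ref{lem:loc} and \ref{lem:comp}, $\XX_\la$ is empty for $\la$ near $\pi$. So $\pa(K_\la)=0$ there.

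Suppose now that $m=\infty$. By Theorem \ref{thm:2} and Lemma \ref{lem:all}, for small $\la\ne0$ the set $\XX_\la$ is the persistent torus, up to the scaling factor. At each time $s$ its section is a closed curve $C^1$-close to the unperturbed orbit. Such a curve meets the half-line $x=0$, $\dot x>0$ exactly once. So $\pa(K_\la)=1$ for all small $\la\neq0$, which contradicts the claim.
\end{proof}

\section{Continuation of a persistent torus of rotations}\label{sec:5}

In this section and the next the torus is a rotation and $\g=0$. Let $\MM$ be the set of $x\in H^1_{\rm loc}(\RR)$ with $x(t+T)=x(t)+2\pi p$. A \emph{minimiser} is a point of minimum of $S_\eps$ on $\MM$. It solves the equation of motion. The following lemma adapts the argument of \cite{AMS,FS}.

\begin{lemma}\label{lem:cont}
Assume $m=\infty$. Then for every $\eps\in\RR$ and every $\xi\in\RR$ there is exactly one minimiser $x(t;\xi)$ with $x(0;\xi)=\xi$. It is analytic in $\xi$, and $\partial_\xi x>0$.
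\end{lemma}

\begin{proof}
Put $\mathcal A_\eps(\xi)=\min\{S_\eps(x):x\in\MM,\ x(0)=\xi\}$. This function is continuous in $(\eps,\xi)$ and $2\pi$-periodic in $\xi$. So the set $\EE$ of those $\eps$ for which $\mathcal A_\eps$ is constant is closed.

Let $\eps_*\in\EE$. Then a minimiser starts at every $\xi$. If $x$ and $\tilde x$ are minimisers, so is $\max(x,\tilde x)$, because
\[
S_{\eps_*}(\max(x,\tilde x))+S_{\eps_*}(\min(x,\tilde x))=S_{\eps_*}(x)+S_{\eps_*}(\tilde x).
\]
If $x$ and $\tilde x$ meet, the solution $\max(x,\tilde x)$ is tangent to both at that point, so $x=\tilde x$. Thus the minimisers are unique and ordered.

The second variation at a minimiser is non-negative on $T$-periodic functions. Let $\eta$ be a Jacobi field with $\eta(0)=\eta(T)=0$. The second variation vanishes on the periodic extension of $|\eta|$, which is therefore a Jacobi field. It has a double zero at $t=0$, so $\eta=0$.

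By the implicit function theorem, for $\eps$ near $\eps_*$ the boundary value problem $x(0)=\xi$, $x(T)=\xi+2\pi p$ has a unique solution near the minimiser, and this solution is analytic in $(\eps,\xi)$. By compactness and by the uniqueness at $\eps_*$, it is the one which realises $\mathcal A_\eps(\xi)$. So $\mathcal A$ is analytic near $\{\eps_*\}\times\RR$, and
\[
\mathcal A_\eps'(\xi)=\dot x(T)-\dot x(0).
\]
It follows that every accumulation point of $\EE$ is an interior point. Hence $\EE$ is either discrete or equal to $\RR$.

Let $E$ be the energy of the unperturbed torus. The inequality $\frac12\dot x^2-U\ge\dot x\sqrt{2(E-U)}-E$ is an equality exactly on the torus, and the integral of its right side is constant on $\MM$. So the unperturbed solutions are minimisers, and $0\in\EE$. If $m=\infty$, then for small $\eps$ the persistent solutions solve the boundary value problem for every $\xi$. Thus $\mathcal A_\eps'=0$ for small $\eps$, and $\EE=\RR$.

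Finally, $\partial_\xi x$ is a non-negative Jacobi field equal to $1$ at $t=0$, so it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Assume $m=\infty$. We show that $J_+$ is constant. The statement for $J_-$ follows by changing the signs of $\eps$ and $V$. We may assume $f\not\equiv0$.

Take $\eps=k^2$ with $k\to\infty$, and put $W(x,t)=\max V(\cdot,t)-V(x,t)$. Adding a function of $t$ to $L$, which does not change the minimisers, we have
\[
L=\tfrac12\dot x^2+(\max U-U)+k^2W\ge0 .
\]
By Lemma \ref{lem:cont} there is a smooth function $u(x,t)$, periodic in both variables, such that the minimisers are the solutions of $\dot x=u(x,t)$. It satisfies $u_t+\partial_x(\frac12u^2+U-k^2W)=0$. So for any two minimisers $x_1,x_2$,
\begin{equation}\label{eq:flux}
\frac{\dd}{\dd t}\int_{x_1(t)}^{x_2(t)}u\,\dd x=L(x_2,\dot x_2,t)-L(x_1,\dot x_1,t).
\end{equation}
Taking $x_2=x_1+2\pi$, we see that $\int_0^{2\pi}u\,\dd x$ does not depend on $t$.

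The set $\{W=0\}$ is definable, and its fibres in $\TT$ are finite except at finitely many $t\in[0,T]$. So $[0,T]$ splits into finitely many intervals, which we call \emph{regular}, such that on the interior of each the set consists of monotone $C^1$ graphs $\zeta_1(t)<\dots<\zeta_N(t)<\zeta_{N+1}(t)=\zeta_1(t)+2\pi$ and their translates.

\emph{Step 1: the minimal action is at most $ck$.} Choose a function $\zeta$ with $W(\zeta(t),t)=0$ and $\zeta(t+T)=\zeta(t)+2\pi p$, whose variation $v$ over a period is finite. The average $z(t)=k\int_0^{1/k}\zeta(t+s)\,\dd s$ belongs to $\MM$ and satisfies
\[
|\dot z|\le kv,\qquad \int_0^T|\dot z|\,\dd t\le v,\qquad \int_0^T|z-\zeta|\,\dd t\le v/k .
\]
Since $W$ is Lipschitz, $S_\eps(z)\le ck$.

\emph{Step 2: $|u|/k\to\sqrt{2W}$ uniformly.} Let $(\xi_k,t_k)\to(\xi_*,t_*)$, and let $X_k(s)$ be the position at time $t_k+s/k$ of the minimiser through $(\xi_k,t_k)$. Then $X_k''=W_x-k^{-2}U'$ is bounded. By Step 1, $\int_{|s|\le kT/2}(\frac12X_k'^2+W)\,\dd s\le c$. So every subsequence has a further subsequence which converges in $C^1_{\rm loc}$ to a solution of $X''=W_x(X,t_*)$ with
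\[
\int_\RR\big(\tfrac12X'^2+W(X,t_*)\big)\dd s<\infty .
\]
The energy $\frac12X'^2-W$ of this solution is constant and integrable, hence zero. Evaluating it at $s=0$ gives the claim.

\emph{Step 3: $J_+$ is constant.} Let $I=[t_1,t_2]$ lie in the interior of a regular interval. By Step 2, along a subsequence there are signs $\sigma_j$ such that $u/k\to\sigma_j\sqrt{2W}$ uniformly for $t\in I$ and $\zeta_j\le x\le\zeta_{j+1}$. We read the indices cyclically. If all the signs agree, then $J_+(t)=\lim k^{-1}|\int_0^{2\pi}u\,\dd x|$ is constant on $I$.

Otherwise, consider an index $j$ with $\sigma_{j-1}\ne\sigma_j$. If $\sigma_j<0$, let $x_j$ be the minimiser through $(\zeta_j(t_1),t_1)$. For every small $\eta>0$ and large $k$, the field $u$ points into the strip $|x-\zeta_j(t)|\le\eta$ along its sides, so $x_j$ stays in the strip during $I$. If $\sigma_j>0$, take the minimiser through $(\zeta_j(t_2),t_2)$ and argue backwards in time. In both cases $x_j\to\zeta_j$ uniformly on $I$.

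Compare $x_j$ on $I$ with the path which has the same endpoints and whose difference from $\zeta_j$ is linear on the two end intervals of length $1/k$ and zero between them. This gives
\[
0\le\int_IL(x_j,\dot x_j,t)\,\dd t\le c+ck\eta .
\]
As $\eta$ is arbitrary, this action is $o(k)$. Now let $j<l$ be consecutive indices at which the sign changes. Integrate \eqref{eq:flux} over $I$ for the pair $x_j,x_l$, divide by $k$ and let $k\to\infty$. We find that $\int_{\zeta_j}^{\zeta_l}\sqrt{2W}\,\dd x$ has the same value at $t_1$ and at $t_2$. Summing over one turn gives $J_+(t_1)=J_+(t_2)$.

So $J_+$ is constant on each regular interval. It is continuous, hence constant.

Finally let $V=a(t)V_0(x)$. Then $J_+(t)=c_\pm\sqrt{|a(t)|}$, where $c_\pm>0$ depends only on the sign of $a(t)$. This is constant only if $a$ is. If $a$ is constant, the undamped system is autonomous and the torus persists.
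\end{proof}

\section{Application to the pendulum with a periodic torque}\label{sec:6}

Here we prove Theorem \ref{thm:5}. For large $\eps$ the force $g$ is felt only in short kicks. Moving the initial position into the complex plane isolates its highest harmonic, as in the passage from the standard map to the semi-standard map \cite{GP}. We first show that the limit system has no curve of periodic orbits.

\begin{lemma}\label{lem:kick}
Let $0<t_1<\dots<t_n<T$ and $d_1,\dots,d_n\in\CC\setminus\{0\}$. For $y\in\CC^n$ with $\sum_ly_l=0$, let $\psi_y$ be the continuous function on $\RR/T\ZZ$ with $\psi_y(0)=0$ and $\ddot\psi_y=\sum_ly_l\delta_{t_l}$. Let $Y$ be the set of such $y$ for which $y_le^{-\psi_y(t_l)}/d_l$ does not depend on $l$. Then every point of $Y$ is isolated.
\end{lemma}

\begin{proof}
The map $y\mapsto\psi_y$ is linear, so $Y$ is a closed complex analytic subset of $\CC^n$. Let $y\in Y\setminus\{0\}$, let $w\ne0$ be the common value in the definition of $Y$, and put $\chi=\re\psi_y+\log|w|$. Then $\chi$ is piecewise linear, and
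\[
|y_l|=|d_l|e^{\chi(t_l)},\qquad \ddot\chi=\sum_l(\re y_l)\,\delta_{t_l}.
\]
For large $|y|$ we have $0<\max\chi\le\log|y|+c$. On a component of $\{\chi<0\}$ the measure $\ddot\chi$ has total mass at most $\sum_l|d_l|$, and $\chi$ vanishes at the endpoints. So $\chi\ge-T\sum_l|d_l|$ everywhere. The slopes of $\chi$ are therefore $O(\log|y|)$, and so are their jumps $\re y_l$. Hence
\[
\re\sum_ly_l^2=2|\re y|^2-|y|^2\to-\infty\qquad\text{as }|y|\to\infty\text{ in }Y .
\]
On each irreducible component of $Y$ this function attains a maximum. By the maximum principle it is constant there, so the component is compact. A compact irreducible analytic subset of $\CC^n$ is a point \cite{Chi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:5}]
Assume $m=\infty$. Write $g(x)=\sum_{0<|j|\le N}g_je^{\ii jx}$ with $g_N\ne0$, and let $\phi$ be a periodic function with $\ddot\phi=f$. Shifting time and adding a constant, we may assume $\dot\phi(0)\ne0$ and $\phi(0)=0$.

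Let $r\ge2$ be the largest order of the first non-vanishing derivative of $\phi$ at a critical point. Let $t_1<\dots<t_n$ be the critical points in $(0,T)$ where this order is $r$. We use van der Corput's lemma and the method of stationary phase \cite[Chapter VIII, \S1]{St}. For $0<|j|\le N$, $\eps\ge1$ and $t\in[0,T]$ they give
\begin{equation}\label{eq:vdc}
\Big|\int_0^te^{\ii j(\om_0s+\eps\phi(s))}\dd s\Big|\le c\,\eps^{-1/r}.
\end{equation}
For fixed $t\notin\{t_1,\dots,t_n\}$ and $\eps\to+\infty$ they give
\begin{equation}\label{eq:sp}
\eps^{1/r}\int_0^te^{\ii N(\om_0s+\eps\phi(s))}\dd s=\sum_{t_l<t}a_le^{\ii N\eps\phi(t_l)}+o(1),
\end{equation}
where $a_l=e^{\ii N\om_0t_l}\int_\RR\exp(\ii N\phi^{(r)}(t_l)s^r/r!)\,\dd s\ne0$.

Write the minimisers of Lemma \ref{lem:cont} as $x=\xi+\om_0t+\eps\phi(t)+h(t)$. Then $h$ is $T$-periodic, $h(0)=0$, and
\[
\ddot h=\sum_j\dot\Phi_je^{\ii jh},\qquad \Phi_j(t)=-g_je^{\ii j\xi}\int_0^te^{\ii j(\om_0s+\eps\phi(s))}\dd s .
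\]
Integrating by parts, we obtain
\begin{equation}\label{eq:fp}
\dot h=H-\frac1T\int_0^TH\,\dd t,\qquad H(t)=\sum_j\Big(\Phi_j(t)e^{\ii jh(t)}-\int_0^t\Phi_j\,\frac{\dd}{\dd s}e^{\ii jh}\,\dd s\Big),
\end{equation}
together with the periodicity condition $H(T)=0$.

We regard \eqref{eq:fp} as a fixed point problem for complex $h\in C^1[0,T]$ with $h(0)=0$ and $\|\dot h\|\le1$. It is a contraction when $\max_j\|\Phi_j\|$ is small. By \eqref{eq:vdc} there is $c_0>0$, independent of $\eps$, such that this is the case in the strip
\[
e^{N|\im\xi|}<c_0\,\eps^{1/r}.
\]
The fixed point is holomorphic in $\xi$ there.

For real $\xi$, the function $h$ coming from the minimiser satisfies $\|\dot h\|\le T\|g\|$. Then \eqref{eq:vdc} and \eqref{eq:fp} give $\|\dot h\|\le c\,\eps^{-1/r}$, so for large $\eps$ it is the fixed point. Thus $H(T)=0$ for real $\xi$, and hence in the whole strip.

Choose a sequence $\eps\to+\infty$ along which the numbers $-g_Na_le^{\ii N\eps\phi(t_l)}$ converge to limits $d_l$. These limits are not zero. Fix $z\in\CC$ with $0<|z|<c_0$, and choose $\xi$ with $e^{\ii N\xi}=z\eps^{1/r}$. For large $\eps$ it lies in the strip. By \eqref{eq:vdc}, $\Phi_j\to0$ uniformly for $j\ne N$. By \eqref{eq:sp}, $\Phi_N(t)\to z\sum_{t_l<t}d_l$ boundedly, for $t\notin\{t_1,\dots,t_n\}$.

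Along a subsequence the fixed points converge uniformly to a Lipschitz function $h$, and their derivatives converge weakly. Passing to the limit in \eqref{eq:fp}, we get
\[
H(t)\to z\sum_{t_l<t}d_le^{\ii Nh(t_l)},\qquad h(0)=h(T)=0,\qquad \sum_ld_le^{\ii Nh(t_l)}=0 .
\]
So $\ddot h=z\sum_ld_le^{\ii Nh(t_l)}\delta_{t_l}$ on $\RR/T\ZZ$. The vector with components $y_l=\ii Nzd_le^{\ii Nh(t_l)}$ therefore belongs to the set $Y$ of Lemma \ref{lem:kick}, with $\psi_y=\ii Nh$. Since $\|h\|\le T$, we have $0<|y|\le c|z|$. Letting $z\to0$, we see that the origin is not isolated in $Y$. This is a contradiction.
\end{proof}

\section{A driven oscillator with infinite exponent}\label{sec:7}

The example belongs to the class of integrable time-dependent potentials of Lewis and Leach \cite{LL}. What matters here is that an entire straight line of forces, passing through an autonomous one, lies in that class.

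\begin{proof}[Proof of Theorem \ref{thm:6}]
We work with the original time. The potential $2v^2+2/v$ is strictly convex and proper on $v>0$, so $v$ is periodic. Let $\tau_0$ be its period. The frequency of $\ddot x+x=x^{-5}$ is analytic in the energy. It tends to $\sqrt6$ at the equilibrium and to $2$ at infinity. So Hypothesis \ref{hyp:1} fails only for isolated energies, and it holds for a dense set of resonant tori.

For small $\eps$ put $w=1+\eps v$ and $Q=1-\eps v^{-2}$. With $\g=0$, equation \eqref{eq:ex} reads $\ddot x+Qx=wx^{-5}$. Set $\rho=\sqrt w$ and
\[
k=\rho^3(\ddot\rho+Q\rho)=\tfrac12w\ddot w-\tfrac14\dot w^2+Qw^2 .
\]
Then
\[
\dot k=w\big(\tfrac12\dddot w+2Q\dot w+\dot Qw\big)=\frac{\eps w}2\,\frac{\dd}{\dd t}\big(\ddot v+4v-2v^{-2}\big)=0 .
\]
So $k=k(\eps)$ is a constant, with $k(0)=1$. The substitution $x=\rho z$, $\dd\tau=\dd t/w$ gives the autonomous equation
\[
\frac{\dd^2z}{\dd\tau^2}+k(\eps)z=z^{-5}.
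\]
One period of the forcing has length $\ell(\eps)=\int_0^{\tau_0}\dd t/w$ in the new time.

Consider a $p/q$ torus which satisfies Hypothesis \ref{hyp:1}. By the implicit function theorem the last equation has a nearby closed orbit of period $q\ell(\eps)/p$. Every initial point on this orbit gives a subharmonic solution of \eqref{eq:ex} with $\g=0$. So the analytic function $C(\eps,\cdot)$ has infinitely many zeros for every small $\eps\neq0$. It vanishes identically, and $m=\infty$.
\end{proof}

\section{Conclusions and open problems}\label{sec:8}

For the systems of Theorems \ref{thm:3}, \ref{thm:4} and \ref{thm:5}, the exceptional case left open in \cite{GBD} does not occur. By Theorem \ref{thm:2}, any finite set of the resonances considered there is then realised by coexisting attractors, provided first $\eps>0$ and then $\g>0$ are taken small enough.

The spin-orbit model is
\[
\ddot x+\eps\varrho(t)^{-3}\sin(2x-2\varphi(t))+\g(\dot x-\nu)=0,
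\]
where $\varrho,\varphi$ are the polar coordinates of a Keplerian orbit and $\nu$ is a constant. Here $J_+$ is proportional to $\varrho^{-3/2}$, which is not constant when the eccentricity lies in $(0,1)$. The proof of Theorem \ref{thm:2} applies for $p/q\ne\nu$. One only replaces the factor $\dot x$ which comes from the friction by $\dot x-\nu$ in $G$, in \eqref{eq:energy} and in $D$. The proof of Theorem \ref{thm:4} concerns the undamped equation and is unchanged. So every spin-orbit resonance with $0<p/q\ne\nu$ has a damping threshold of finite order in $\eps$.

Two questions remain open. First, our proofs are by contradiction and give no upper bound for $m(p/q)$. In particular we do not show that, for \eqref{eq:quartic}, it is the first order at which a resonant harmonic can appear. Second, Theorem \ref{thm:6} shows that time dependence alone does not imply $m<\infty$, but we have no classification of the forces with $m=\infty$. The simplest undecided case is Duffing's equation with additive forcing, $\ddot x+x^3+\g\dot x=\eps\cos t$. The origin is not an equilibrium there, and a persistent torus could shrink to a single periodic orbit as $\eps$ grows, so the count of Section \ref{sec:4} gives no contradiction.

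\end{document}
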